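\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\OPTpart}{\operatorname{OPT}_{\mathrm{part}}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\C}{\mathcal C}
\newcommand{\LC}{\mathcal C_{\rm lc}}
\newcommand{\ml}{\mathsf l}
\newcommand{\mr}{\mathsf r}
\newcommand{\mL}{\mathsf L}
\newcommand{\mR}{\mathsf R}
\newcommand{\word}[1]{\texttt{#1}}

\title{Beyond the Uniform Prior:\\The Log-Concave Price of Explainable Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
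\maketitle

\begin{abstract}
A signaling scheme on the real line is explainable if it only reports which of at most $K$ intervals contains the state. The \emph{price of explainability} is the fraction of the optimal $K$-signal payoff that such schemes can guarantee in linear information design. It equals $1/2$ in the worst case over priors \citep{Chen} and $2/3$ for the uniform prior when $K\ge3$ \citep{BCC}. The latter paper asks which properties of the prior lead to a guarantee above $1/2$.

We prove that the tight $2/3$ guarantee holds for every log-concave prior and every $K\ge4$, without additional signals. It is enough that the density $f$ makes $f^{-1/3}$ convex, and the exponent $1/3$ is best possible. The range of $K$ is also best possible: for $K=3$ the guarantee fails for a concave density, although $16/25$ always holds. Finally, for $K\ge3$, a class of priors closed under conditioning on intervals has price above $1/2$ if and only if the probability on each side of the mean is bounded away from zero over the class.
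\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG}, a sender chooses in advance how a signal will depend on the state of nature, and a receiver acts on the resulting posterior. Even with a scalar state and payoffs that depend only on the posterior mean, the best scheme may have to pool low states with high states while separating the states between them \citep{ABSY,KMS}. Such a rule is hard to justify to those who are subject to it.

\citet{Chen} therefore call a scheme \emph{explainable} when it cuts the state space into intervals and announces the interval that contains the state. They show that $K$ intervals always secure half of the best payoff available with $K$ signals, and that one half is optimal over all priors. For the uniform prior they reach $2/3$, using either extra intervals or a restriction on the utility. \citet{BCC} remove both qualifications: under the uniform prior the ratio is $1/2$ for $K=2$ and $2/3$ for $K\ge3$.

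To our knowledge, no guarantee above $1/2$ was known for other standard priors, such as the Gaussian or the exponential. \citet{BCC} close by asking how the price depends on the prior, and which structural properties give more than $1/2$. A natural conjecture is that their theorem holds for all log-concave priors. We prove this conjecture for every $K\ge4$, disprove it for $K=3$, and determine how far log-concavity can be relaxed on the usual scale of power concavity.

\subsection{Setting}

A \emph{prior} $F$ is a probability measure with finite mean $\mu$ and a density $f$ that is positive on an open interval $\Theta\subseteq\mathbb R$ and zero elsewhere. The interval may be unbounded. We write $F(I)$ for the \emph{mass} of an interval $I$, $\int_I\theta\diff F$ for its \emph{moment}, and $\mean(I)$ for their ratio. Endpoints have no mass, so we write subintervals as closed, even when an endpoint is infinite.

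A signaling scheme with at most $K$ signals is a Markov kernel from $\Theta$ to a set of size at most $K$. If it induces the posterior means $x_i$ with probabilities $p_i$, its value is $\sum_ip_iu(x_i)$, where the utility $u$ is bounded and nonnegative. Let $\OPT(K)$ be the supremum of these values. Let $\OPTpart(K)$ be the supremum over schemes that reveal the cell of a partition of $\Theta$ into at most $K$ intervals. For a prior $F$ and a class of priors $\C$, set
\[
 c_K(F):=\inf_{u:\ \OPT(K)>0}\frac{\OPTpart(K)}{\OPT(K)},
 \qquad
 c_K(\C):=\inf_{F\in\C}c_K(F).
\]
These quantities are unchanged by affine maps of the state, including reflections.

Let $\LC$ be the class of priors with log-concave density. For $\nu>0$, let
\[
 \C_\nu:=\{F:\ f^{-\nu}\text{ is convex on }\Theta\}.
\]
The classes $\C_\nu$ grow with $\nu$, contain $\LC$, and are closed under conditioning on intervals. Besides the log-concave priors, $\C_{1/3}$ contains the Student distributions with at least two degrees of freedom and the Pareto distributions with tail index at least two.

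\subsection{Original contributions}

\paragraph{Overview of the results.}
\begin{itemize}
\item For every prior in $\C_{1/3}$, every utility, and every $K\ge4$, we prove $\OPTpart(K)\ge\frac23\OPT(K)$. Thus the uniform prior is a worst case among all log-concave priors.
\item For $K=3$, the same inequality fails for a trapezoidal density. The factor $16/25$ holds throughout $\C_{1/3}$, and one extra interval restores $2/3$.
\item For $K\ge3$, we characterize the classes closed under conditioning whose price exceeds $1/2$. For $K=2$, we show that every single prior has price $1/2$.
\end{itemize}
On the scale $\C_\nu$, these results locate two thresholds.

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
For every $K\ge4$, we have $c_K(\LC)=2/3$ and
\[
 c_K(\C_\nu)\
 \begin{cases}
 =2/3, & 0<\nu\le1/3,\\
 \in(1/2,\,2/3), & 1/3<\nu<1/2,\\
 =1/2, & \nu\ge1/2.
 \end{cases}
\]
In contrast, $16/25\le c_3(\LC)<2/3$.
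\end{theorem*}

\paragraph{Techniques and challenges.}
We borrow the outer structure of the proof from \citet{BCC}. A scheme is reduced to consecutive blocks with one or two posterior means. Each block is replaced by a random family of intervals that retains a fraction of each probability, and the random choices are then coupled.

Two steps of their argument depend on uniformity. First, their two-point calculation uses the fact that the mean of an interval is its midpoint. We replace it with a change of variable under which the distribution function has a concave derivative whenever $f^{-1/3}$ is convex. The prior can then be compared with a quadratic interpolant.

Second, they meet the signal budget by passing to the vertices of a polytope of interval lengths. For other priors the corresponding constraints are nonlinear, and the counterexample for $K=3$ shows that this is a real obstruction. We meet the budget with a combinatorial schedule of six equally likely outcomes, which works for every prior. It settles all cases with $K\ge4$ except that of two two-point blocks and exactly four intervals. There we let intervals cross the boundary between the blocks, and treat the two blocks asymmetrically.

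\subsection{Related work}

\paragraph{Linear information design.}
The feasible distributions of posterior means are the mean-preserving contractions of the prior \citep{GK}. \citet{KMS} and \citet{ABSY} describe the extreme ones, in which each pooled interval carries at most two means. \citet{DM} give conditions under which interval partitions are optimal, and \citet{KLZ} study the best monotone scheme when they are not.

\paragraph{Relation to \citet{Chen} and \citet{BCC}.}
The block decomposition in Lemma~\ref{lem:blocks} is a known finite-signal form of this extreme-point structure, and our proof follows \citet{BCC}. The moves $\mL$ and $\mR$ below are the two greedy partitions used by \citet{Chen} for the uniform prior. The upper bound $2/3$ is their example. Theorem~\ref{thm:k2} adapts the two-signal example of \citet{BCC} to an arbitrary prior.

\paragraph{Convex measures and affine geometry.}
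The classes $\C_\nu$ belong to the hierarchy of \citet{Borell}. Lower bounds on the mass on each side of the mean go back to \citet{Grunbaum}; see \citet{FLLMT} for convex measures. The exponent $1/3$ has a geometric meaning. For smooth $f$, the Lorenz curve $q\mapsto\int_0^qF^{-1}$ has affine curvature $(f^{-1/3})''/f$, and the uniform prior gives a parabola. Comparing curves of nonnegative affine curvature with parabolas is a classical idea \citep[see][]{Leichtweiss}. It motivates Section~\ref{sec:estimates}, although we use no result from that theory.

\section{The two-signal case}

We begin with two elementary facts that are used throughout. For $a\in\Theta$, put
\[
 h_a(\theta):=\int_a^\theta(x-a)f(x)\diff x .
\]
This function is finite and continuous up to the endpoints of $\Theta$. It decreases strictly to the left of $a$ and increases strictly to the right. A nondegenerate interval has mean $a$ exactly when $h_a$ takes the same value at its two endpoints. Hence \emph{the intervals with mean $a$ form a continuous nested family}. The second fact describes two-signal splits.

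\begin{lemma}[Splitting an interval]\label{lem:split}
Let $I=[\theta_-,\theta_+]$ and $a<\mean(I)<b$. Define $p_a,p_b>0$ by $p_a+p_b=F(I)$ and $ap_a+bp_b=\int_I\theta\diff F$. The states in $I$ can be split between two signals with means $a$ and $b$ if and only if the lowest part of $I$ of mass $p_a$ has mean at most $a$. Equivalently, the highest part of mass $p_b$ has mean at least $b$.

In that case there are $t_b\le t_a$ such that $[\theta_-,t_a]$ has mean $a$ and mass $A\ge p_a$, and $[t_b,\theta_+]$ has mean $b$ and mass $B\ge p_b$. If the lowest part has mean strictly less than $a$, then $t_b<t_a$.
\end{lemma}

\begin{proof}
Among signals of probability $p_a$ sent from $I$, the lowest part has the least moment. This gives necessity. For sufficiency, mix the threshold scheme with the uninformative scheme that has the same signal probabilities. Along this mixture, the mean of the first signal moves continuously from at most $a$ to $\mean(I)$. The points $t_a$ and $t_b$ lie on either side of the threshold, because the mean of an interval increases strictly and continuously with each endpoint.
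\end{proof}

\begin{theorem}[Price of explainability for $K=2$]\label{thm:k2}
Every prior satisfies $c_2(F)=1/2$.
\end{theorem}

\begin{proof}
An uninformative scheme is matched by the trivial partition. For any other two-signal scheme, apply Lemma~\ref{lem:split} to $\Theta$. Cutting at $t_a$ earns at least $p_au(a)$, and cutting at $t_b$ earns at least $p_bu(b)$. Hence $c_2(F)\ge1/2$.

For the converse, cut $\Theta$ at any interior point, and let $a_0<b$ be the two means. For $a\in(a_0,\mu)$, the probability $p_b=(\mu-a)/(b-a)$ is smaller than the mass $B$ of the upper cell. So the means $a,b$ can be induced together, and $t_b<t_a$. No partition into two intervals has both means. With $u(a)=1/A$, $u(b)=1/B$, and $u=0$ elsewhere, we get $\OPTpart(2)=1$ and $\OPT(2)\ge p_a/A+p_b/B$. The last expression tends to $2$ as $a\downarrow a_0$.
\end{proof}

\section{The case of four or more signals}

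\begin{theorem}[Price of explainability for $K\ge4$]\label{thm:k4}
For every $F\in\C_{1/3}$, every bounded nonnegative utility, and every $K\ge4$,
\[
 \OPTpart(K)\ge\frac23\OPT(K).
\]
The factor $2/3$ is attained by the uniform prior.
\end{theorem}

The proof has four steps. Section~\ref{sec:blocks} reduces a scheme to blocks. Section~\ref{sec:schedule} shows that, apart from a few short configurations, one inequality per block is enough to meet the signal budget. These two steps hold for every prior. Section~\ref{sec:estimates} proves the inequality on $\C_{1/3}$, and Section~\ref{sec:two-two} treats the one configuration that remains when $K\ge4$.

\subsection{Posterior-mean distributions and blocks}\label{sec:blocks}

\begin{definition}[Blocks]
A \emph{one-point block} is an interval $I$ with the single target $\mean(I)$, of mass $F(I)$. A \emph{two-point block} is an interval $I$ with targets $a<b$, of masses $p_a,p_b$ as in Lemma~\ref{lem:split}, such that the lowest part of $I$ of mass $p_a$ has mean strictly less than $a$. A \emph{block decomposition} is a partition of $\Theta$ into blocks. Its \emph{value} is $V=\sum p_xu(x)$, summed over all targets $x$. Its \emph{type} lists the numbers of targets of the blocks from left to right.
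\end{definition}

\begin{lemma}[Reduction to blocks]\label{lem:blocks}
For every utility and every scheme with at most $K$ signals, some block decomposition with at most $K$ targets has at least the same value.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_m$ be the posterior means of the scheme, and let $\Lambda(q):=\int_0^qF^{-1}$, where $F^{-1}$ is the quantile function. Consider the probability vectors $p$ such that
\[
 \sum_{i=1}^mp_ix_i=\mu,
 \qquad
 \sum_{i\le j}p_ix_i\ge\Lambda\Bigl(\sum_{i\le j}p_i\Bigr)\quad(j<m).
\]
They form a compact convex set, since $\Lambda$ is continuous and convex. The set contains the vector of the scheme, since the lowest part of a given mass has the least moment.

Choose an extreme point that maximizes $\sum_ip_iu(x_i)$, and delete its zero coordinates. For each tight inequality, cut $\Theta$ at the quantile $\sum_{i\le j}p_i$. The targets between two consecutive cuts have the same total mass and moment as the corresponding interval, and the inequalities between them are strict. If there were three such targets, their masses could be perturbed in both directions with total mass and moment fixed. This would contradict extremality. Hence every interval is a block.
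\end{proof}

Fix a two-point block, with $t_a,t_b,A,B$ as in Lemma~\ref{lem:split}, and set
\[
 X:=p_a/A\le1,\qquad Y:=p_b/B\le1 .
\]
If $t_b>a$, let $\sigma A$ be the mass of the interval with mean $a$ that ends at $t_b$. If $t_a<b$, let $\tau B$ be the mass of the interval with mean $b$ that starts at $t_a$. By nesting, these intervals exist and lie in $I$. In the other cases we regard them as empty and set $\sigma=0$ or $\tau=0$, respectively.

A \emph{move} selects some useful intervals in a block and leaves the rest as gaps. We record it by a word, with \word U for a useful interval and \word G for a gap. Its \emph{yield} is the pair of masses at $a$ and $b$, divided by $A$ and $B$.
\begin{center}
\begin{tabular}{clcc}
move & useful intervals & word & yield\\\hline
$\ml$ & $[\theta_-,t_a]$ & \word{UG} & $(1,0)$\\
$\mr$ & $[t_b,\theta_+]$ & \word{GU} & $(0,1)$\\
$\mL$ & $[\theta_-,t_a]$ and the adjacent interval with mean $b$ & \word{UUG} & $(1,\tau)$\\
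$\mR$ & $[t_b,\theta_+]$ and the adjacent interval with mean $a$ & \word{GUU} & $(\sigma,1)$\\
$\circ$ & none & \word{G} & $(0,0)$
\end{tabular}
\end{center}
We call $\ml$ and $\mr$ \emph{singles}, and write $*$ for a single whose side is unspecified. A one-point block has two moves: $\bullet$, with word \word U, uses the whole block, and $\circ$ leaves it as a gap.

Given one move per block, concatenate the words and merge consecutive gaps. The \emph{cost} is the length of the resulting word, reduced by one if it contains \word{GUG}. Indeed, a useful interval between two gaps can be enlarged, with its mean fixed, until one of the gaps disappears. Thus a choice of moves of cost at most $K$ gives a partition into at most $K$ intervals with at least the prescribed mass at every target.

A random move \emph{$\alpha$-covers} a two-point block if its expected yield is at least $(\alpha X,\alpha Y)$ coordinatewise. It $\alpha$-covers a one-point block if $\bullet$ has probability at least $\alpha$. Since $u\ge0$, we have the following principle.
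\begin{quote}
If random moves that $\alpha$-cover all blocks can be coupled so that the cost never exceeds $K$, then $\OPTpart(K)\ge\alpha V$.
\end{quote}
For example, using $\bullet$ and a uniformly random single recovers the bound $c_K(F)\ge1/2$ of \citet{Chen}.

\subsection{A six-outcome schedule}\label{sec:schedule}

A \emph{schedule} is an array with six rows and one column per block. The column of a one-point block is a permutation of $(\bullet,\bullet,\bullet,\bullet,\circ,\circ)$. The column of a two-point block is a permutation of $(\mL,\mR,\ml,\mr,*,*)$. The \emph{excess} of a row is its largest cost, over all ways of resolving the stars, minus the number of targets.

\begin{lemma}[Scheduling]\label{lem:schedule}
Every sequence of at least three blocks has a schedule in which no row has positive excess.
\end{lemma}

\begin{proof}
Suppose first that the sequence starts with a two-point block. Call a schedule \emph{extendable} if its rows can be ordered so that their excesses are at most $1,0,-1,0,0,0$ and the first two rows end with a gap. The following are extendable schedules for the first three blocks. Each row is followed by an upper bound on its cost.
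\[
\begin{array}{ccc c|ccc c|ccc c|ccc c}
\multicolumn{4}{c|}{(2,2,2)}&\multicolumn{4}{c|}{(2,1,2)}&\multicolumn{4}{c|}{(2,2,1)}&\multicolumn{4}{c}{(2,1,1)}\\\hline
{*}&{*}&\mL&7 & {*}&\bullet&\mL&6 & {*}&\mL&\circ&5 & \mL&\bullet&\circ&4\\
\mR&\ml&\ml&6 & \mR&\circ&\ml&5 & \mR&\ml&\circ&5 & \mR&\circ&\circ&4\\
\ml&\mr&{*}&5 & \mr&\circ&{*}&4 & \ml&\mr&\bullet&4 & \ml&\circ&\bullet&3\\
\mL&{*}&\mR&6 & \mL&\bullet&\mr&5 & \mL&{*}&\bullet&5 & \mr&\bullet&\bullet&4\\
\mr&\mR&{*}&6 & \ml&\bullet&\mR&5 & \mr&\mR&\bullet&5 & {*}&\bullet&\bullet&4\\
{*}&\mL&\mr&6 & {*}&\bullet&{*}&5 & {*}&{*}&\bullet&5 & {*}&\bullet&\bullet&4
\end{array}
\]
The last two schedules have no positive excess. If there are only three blocks, modify the first two schedules by exchanging the last entries of rows 1 and 3. Row 1 then has excess at most zero. Row 3 becomes \word{UGUUUG} or \word{GUGUUG}, with cost $6$ or $5$, as required.

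We add the remaining blocks one at a time to an extendable schedule.
\begin{itemize}
\item For a one-point block, append the column $(\circ,\circ,\bullet,\bullet,\bullet,\bullet)$. Gaps merge in the first two rows, so the excesses are at most $0,-1,-1,0,0,0$. The schedule remains extendable.
\item For a two-point block that is not last, append $(\mr,\mR,*,\mL,\ml,*)$. The excesses are at most $0,0,-1,1,0,0$, and rows 4 and 5 end with a gap. The schedule remains extendable.
\item For a two-point block that is last, append $(\mr,\mR,\mL,*,\ml,*)$. No excess is positive.
\end{itemize}

Now suppose that the first block has one point. Its moves have length one. So if there are at least four blocks, we can delete it and use induction. With three blocks, reflection leaves only the types $(1,1,1)$ and $(1,2,1)$. The former is trivial. For the latter, use the rows $\circ\,\mL\,\circ$ and $\circ\,\mR\,\circ$, and place the singles between two copies of $\bullet$.
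\end{proof}

Call a block decomposition \emph{exceptional} if $K=3$ and its type is $(1,2)$ or $(2,1)$, or if $K=4$ and its type is $(2,2)$.

\begin{lemma}[From blocks to partitions]\label{lem:budget}
Let $K\ge3$ and $0<\alpha\le2/3$. Consider a block decomposition with at most $K$ targets and value $V$. Then $\OPTpart(K)\ge\alpha V$ in each of the following cases.
\begin{enumerate}
\item[(i)] It is not exceptional, and each two-point block satisfies $\alpha(X+Y)\le1+(\sigma+\tau)/6$.
\item[(ii)] It is exceptional, and each two-point block satisfies $\alpha(X+Y)\le1+\min\{\sigma,\tau\}/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is a schedule whose rows cost at most $K$. For three or more blocks this is Lemma~\ref{lem:schedule}. The types $(1)$, $(1,1)$, and $(2)$ cost at most three. The types $(1,2)$ and $(2,1)$ cost at most four. The type $(2,2)$ costs at most five if the four moves $\mL,\mR$ are put in different rows.

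Choose a row uniformly at random. Each one-point block is then $2/3$-covered. In a two-point block, randomizing the stars gives $\{\ml,\mL\}$ any desired probability $\lambda\in[1/3,2/3]$. The expected yield is $(\lambda+\sigma/6,\,1-\lambda+\tau/6)$. The numbers $\alpha X-\sigma/6$ and $\alpha Y-\tau/6$ are each at most $2/3$, and their sum is at most one. Hence a suitable $\lambda$ exists.

(ii) If the right block has two points, let it play $\mR$ with probability $1/3$ and singles otherwise. The singles must supply $\alpha X-\sigma/3$ and $\alpha Y-1/3$. Each of these numbers is at most $2/3$, and so is their sum. Thus the block can be $\alpha$-covered. Treat a two-point block on the left symmetrically, with $\mL$.

For type $(1,2)$, pair $\mR$ with $\circ$ and the singles with $\bullet$. The cost is at most three, and $(2,1)$ is symmetric. For type $(2,2)$, make the events $\mL$ and $\mR$ disjoint. The pairs $\mL\,*$, $*\,\mR$, and $*\,*$ all cost at most four.
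\end{proof}

\subsection{The two-point block estimates}\label{sec:estimates}

The hypothesis on the density enters only through the next lemma.

\begin{lemma}[A concave derivative]\label{lem:concave}
Let $F\in\C_{1/3}$ and $a\in\Theta$. Put $\rho(\theta):=\operatorname{sgn}(\theta-a)\sqrt{h_a(\theta)}$, and define $\Phi$ by $\Phi(\rho(\theta))=F((-\infty,\theta])$. Then $\Phi$ is continuously differentiable, and $\Phi'$ is nonnegative and concave.
\end{lemma}

\begin{proof}
Write $\varphi=f^{-1/3}$, $v=\theta-a$, and $h=h_a(\theta)$. For $v\ne0$, differentiation gives
\[
 \Phi'(\rho)=\frac{2\rho}{v},
 \qquad
 \frac12\Phi''(\rho)=\frac1v-\frac{2h\varphi^3}{v^3}=:\Psi(\theta).
\]
The first expression tends to $\sqrt{2f(a)}$ as $v\to0$. The function $\Psi$ is locally Lipschitz away from $a$, and almost everywhere
\[
 \Psi'(\theta)=-\frac3{v^4}\bigl(v^2-2h\varphi^2e\bigr),
 \qquad e:=\varphi(\theta)-v\varphi'(\theta).
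\]
If $e\le0$, then $\Psi'\le0$. If $e>0$, the tangent to $\varphi$ at $\theta$ is positive between $a$ and $\theta$ and lies below $\varphi$. Therefore
\[
 h\le\int_0^v\frac{w\diff w}{(e+\varphi'(\theta)w)^3}=\frac{v^2}{2e\varphi(\theta)^2},
\]
and again $\Psi'\le0$. Finally, one-sided first-order expansions of $f$ at $a$ give $\Psi(a\pm)=-\varphi'(a\pm)/\varphi(a)$. Convexity of $\varphi$ yields $\Psi(a+)\le\Psi(a-)$. Hence $\Psi$ is nonincreasing.
\end{proof}

The range of $\rho$ is bounded, so $\Phi'$ extends continuously to its endpoints. We will use the standard fact that a function with concave derivative has nonpositive third divided differences.

Fix a prior in $\C_{1/3}$ and a two-point block. Use the coordinate $\rho$ centered at the lower target $a$, rescaled so that $\rho(t_a)=1$ and hence $\rho(\theta_-)=-1$. Write $\theta(\rho)$ for the inverse map. The interval $[\theta(-z),\theta(z)]$ has mean $a$ and mass $W(z):=\Phi(z)-\Phi(-z)$, and $W(1)=A$. Define
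\begin{gather*}
 s:=\rho(t_b)\in(-1,1),\qquad Q:=\rho(\theta_+)>1,\qquad
 d:=\frac{Q+s}2,\qquad \beta:=\frac{Q-s}2=d-s,\\
 \delta:=1-s,\qquad \kappa:=\frac{1+s}{2d}\in(0,1),\qquad \tau_0:=\frac{d-1}{\beta}<1 .
\end{gather*}

\begin{lemma}[Block estimates]\label{lem:estimates}
There is a number $D\ge0$ such that the following statements hold.
\begin{enumerate}
\item[(a)] $2(1-X)=\delta(1-\kappa)(1+D)$ and $2Y-1=1-\kappa+\kappa\tau_0$.
\item[(b)] $\sigma\ge s$.
\item[(c)] If $1\le z<d$, some interval in the block starts at $\theta(z)$, has mean $b$, and has mass at least $B(d-z)/\beta$. In particular, $\tau\ge\tau_0$.
\item[(d)] If $1\le z\le\min\{Q,2+s\}$ and $-z$ is in the range of $\rho$, then
\[
 \frac{W(z)}A\ge1+\frac{z-1}3\Bigl(2-\frac zQ\Bigr)-\frac D3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(\rho)=q_0+q_1\rho+q_2\rho^2$ interpolate $\Phi$ at $s,1,Q$. By the sign of the third divided differences,
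\begin{equation}\label{eq:interp}
 \Phi(\rho)\ge q(\rho)\qquad\text{for }\rho\le s\text{ and for }1\le\rho\le Q.
\end{equation}
Set $D:=(\Phi(-1)-q(-1))/A\ge0$. Then $2q_1=q(1)-q(-1)=A(1+D)$.

(a) The integrals of $\theta-a$ over $[t_a,\theta_+]$ and $[t_b,\theta_+]$ are $p_b(b-a)$ and $B(b-a)$. They also equal $h_a(t_a)(Q^2-1)$ and $h_a(t_a)(Q^2-s^2)$. Therefore
\[
 1-Y=\frac{1-s^2}{Q^2-s^2}=\frac{\kappa\delta}{2\beta}=\frac{\kappa(1-\tau_0)}2,
\]
which is the second identity. The overlap $[t_b,t_a]$ has mass $A+B-p_a-p_b$, so
\[
 A-p_a=\Phi(1)-\Phi(s)-\frac{1-s^2}{Q^2-s^2}\bigl(\Phi(Q)-\Phi(s)\bigr).
\]
We may replace $\Phi$ by $q$ in this expression. The result is $q_1\delta(1-\kappa)$, which gives the first identity.

(b) Since $\Phi'$ is concave, $W'(z)=\Phi'(z)+\Phi'(-z)$ is nonincreasing for $z\ge0$. For $s>0$, it follows that $\sigma A=W(s)\ge sW(1)$.

(c) Consider
\[
 x(\rho):=\frac1{b-a}\int_{t_b}^{\theta(\rho)}(b-\theta)\diff F
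 =\Phi(\rho)-\Phi(s)-B\,\frac{\rho^2-s^2}{Q^2-s^2}.
\]
This function vanishes at $s$ and $Q$, is positive between them, and has concave derivative. The ratio $x(\rho)/((\rho-s)(Q-\rho))$ is minus the second divided difference of $x$ at $s,Q,\rho$, so it is nondecreasing. Its denominator is the same at $z$ and at $2d-z$. Hence $x(2d-z)\ge x(z)>x(Q)$, and $x(z')=x(z)$ for some $z'\in[2d-z,Q)$. The interval $[\theta(z),\theta(z')]$ has mean $b$ and mass
\[
 B\,\frac{z'^2-z^2}{Q^2-s^2}\ge B\,\frac{d-z}{\beta}.
\]
Taking $z=1$ gives $\tau\ge\tau_0$ when $d>1$. When $d\le1$, we have $\tau_0\le0$.

(d) We may assume that $\varepsilon:=z-1>0$. The function $\eta:=q'-\Phi'$ is convex. By \eqref{eq:interp}, we have $q(Q)=\Phi(Q)\ge\Phi(\rho)\ge q(\rho)$ on $[1,Q]$. Thus $q'(Q)\ge0$, and
\[
 \eta(-z)\le q'(-z)\le q_1(1+z/Q).
\]
Since $-1+\varepsilon\le s$, convexity and \eqref{eq:interp} also give
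\[
 \varepsilon\,\eta(-1+\varepsilon/2)\le\int_{-1}^{-1+\varepsilon}\eta\le AD .
\]
Bounding $\eta$ by its chord between $-z$ and $-1+\varepsilon/2$, we obtain
\[
 \int_{-z}^{-1}\eta
 \le\varepsilon\Bigl(\frac23\eta(-z)+\frac13\eta(-1+\varepsilon/2)\Bigr)
 \le\frac23\varepsilon q_1\Bigl(1+\frac zQ\Bigr)+\frac{AD}3 .
\]
Finally, $\Phi(z)\ge q(z)$ implies $W(z)-A\ge2q_1\varepsilon-\int_{-z}^{-1}\eta$. Combining these inequalities with $2q_1\ge A$ proves the claim.
\end{proof}

We record some algebraic consequences. Put $E:=2X+2Y-3$. Part (a) and the identity $\tau_0-s=\delta(\beta-1)/\beta$ give
\begin{equation}\label{eq:E}
\begin{gathered}
 E=E_0-\delta(1-\kappa)D,
 \qquad
 E_0:=(1-\kappa)s+\kappa\tau_0=s+\frac c2,\\
 c:=2\kappa(\tau_0-s)=\frac{(1-s^2)(\beta-1)}{d\beta}.
\end{gathered}
\end{equation}
Parts (a) and (b) give
\begin{equation}\label{eq:Gamma}
 (2Y-1)(1-\sigma)-2(1-X)\le\Gamma:=\delta\kappa\tau_0
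 \qquad\text{if }Y\ge\tfrac12.
\end{equation}
When $d>1$, we have $d\ge2\sqrt{d-1}$ and $\beta=(d-1)+\delta\ge2\sqrt{(d-1)\delta}$. Hence, for every $d$,
\begin{equation}\label{eq:amgm}
 \kappa\tau_0=\frac{(1+s)(d-1)}{2d\beta}\le\frac{1+s}{8\sqrt\delta}.
\end{equation}

\begin{lemma}[Two-point inequalities]\label{lem:two-point}
Every two-point block of a prior in $\C_{1/3}$ satisfies
\[
 \frac23(X+Y)\le1+\frac{\sigma+\tau}6
 \qquad\text{and}\qquad
 X+Y\le\frac{25}{16}+\frac{\min\{\sigma,\tau\}}2 .
\]
\end{lemma}

\begin{proof}
Since $\kappa-\frac12=(1-\beta)/(2d)$,
\begin{equation}\label{eq:half}
 E-\frac{s+\tau_0}2\le\Bigl(\kappa-\frac12\Bigr)(\tau_0-s)=-\frac{\delta(\beta-1)^2}{2d\beta}\le0 .
\end{equation}
Thus $E\le(\sigma+\tau)/2$, which is the first inequality.

By reflection, the second inequality reduces to $E\le\sigma+1/8$. If $s\ge0$, then $d\ge\beta$, so $c\le\max\{0,(\beta-1)/\beta^2\}\le1/4$ and \eqref{eq:E} applies. If $s<0$, then $E_0\le\kappa\tau_0\le1/8$ by \eqref{eq:amgm}.
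\end{proof}

\subsection{Two blocks and four intervals}\label{sec:two-two}

It remains to treat type $(2,2)$ with $K=4$. We view each block in its own orientation, reflecting if necessary, so that \emph{the other block lies to its left}. All notation and all moves refer to that orientation. Thus $\mr$ and $\mR$ touch an endpoint of $\Theta$. We call $[\theta_-,t_b]$ the \emph{inner gap} of the block.

We need one more move, $\mL^+$, which is available when the other block plays $\mr$. Take the largest $z\le Q$ for which $[\theta(-z),\theta(z)]$ stays within the present block and the inner gap of the other block. Use this interval, and if $z<d$, append the interval from Lemma~\ref{lem:estimates}(c). The yield $(g_1,g_2)$ satisfies
\[
 g_1=W(z)/A\ge1,\qquad g_2\ge\max\{0,(d-z)/\beta\}.
\]
Either the enlarged interval fills the other inner gap, or $z=Q$. The combined word is then at worst \word{UUUG} or \word{UGU}, respectively. Consequently, the following unordered pairs of moves need at most four intervals:
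\begin{equation}\label{eq:pairs}
 \{*,*\},\qquad\{\mR,*\},\qquad\{\mL,\circ\},\qquad\{\mL^+,\mr\}.
\end{equation}

To avoid fractions, we multiply probabilities by three and call them \emph{weights}. A block is $2/3$-covered when the weights sum to $3$ and the weighted yield is at least $(2X,2Y)$. The next three lemmas provide such weights.

\begin{lemma}[A block that can be skipped]\label{lem:skip}
If $s\ge5/8$, the block is $2/3$-covered by weights $1/2$ on $\circ$, $2Y$ on $\mR$, and $5/2-2Y$ on $\ml$.
\end{lemma}

\begin{proof}
The second coordinate is $2Y$. The first is at least $5/2-2Y\delta$, and Lemma~\ref{lem:estimates}(a) gives
\[
 \frac52-2Y\delta-2X\ge s-\frac12-\Gamma .
\]
Since $\delta\le3/8$, inequality \eqref{eq:amgm} yields $\Gamma\le(2-\delta)\sqrt\delta/8\le1/8$. Here we used that $\delta(2-\delta)^2$ increases on $[0,3/8]$ to the value $507/512$.
\end{proof}

\begin{lemma}[The block with the lighter inner gap]\label{lem:light}
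Suppose that $s<5/8$ and that the inner gap has no more mass than the inner gap of the other block. Put $n:=\max\{0,2Y-1\}\le1$. The block is $2/3$-covered by weights $1/2$ on $\mL^+$, $1$ on $\mr$, $n$ on $\mR$, and $3/2-n$ on $\ml$.
\end{lemma}

\begin{proof}
The second coordinate is at least $1+n\ge2Y$. The first is at least $2X$ exactly when
\[
 g_1-1\ge2N,\qquad N:=n(1-\sigma)-2(1-X).
\]
We may assume that $N>0$. Then $n=2Y-1$, so $N\le\min\{\Gamma,E_0\}$ by \eqref{eq:Gamma}, \eqref{eq:E}, and $\sigma\ge0$. In particular, $d>1$.

\medskip\noindent\textbf{The enlarged interval fills the other inner gap.}
The ratio $\Phi'(\rho)/(1+\rho)$ is nonincreasing on $(-1,1]$, because $\Phi'$ is concave and nonnegative. The comparison of the two gaps therefore gives
\[
 g_1-1\ge\frac{\Phi(s)-\Phi(-1)}{\Phi(1)-\Phi(-1)}\ge\frac{(1+s)^2}4 .
\]
If $s\ge0$, then $2\Gamma\le(1+s)\sqrt\delta/4\le(1+s)^2/4$ by \eqref{eq:amgm}. If $s<0$, then $\kappa\le1/2$, and \eqref{eq:amgm} gives $2E_0\le s+(1+s)/4\le(1+s)^2/4$.

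\medskip\noindent\textbf{The enlarged interval reaches $z=Q$.}
The function $W'$ is concave and nonnegative on $[0,Q]$, so $W'(\rho)/(Q-\rho)$ is nondecreasing. Integrate over $[0,1]$ and $[1,Q]$, and put $\varepsilon:=d-1$. This gives
\[
 g_1-1\ge\frac{(Q-1)^2}{2Q-1}=\frac{(2\varepsilon+\delta)^2}{1+4\varepsilon+2\delta}
 \ge\frac{8\varepsilon\delta}{1+4\varepsilon+2\delta}.
\]
On the other hand, $2\Gamma=\delta(2-\delta)\varepsilon/((1+\varepsilon)(\varepsilon+\delta))$. The claim follows from
\[
 (2-\delta)(1+4\varepsilon+2\delta)\le8\varepsilon+2+3\delta-2\delta^2\le8(\varepsilon+\delta),
\]
where the last step holds because $\delta>3/8$.
\end{proof}

\begin{lemma}[The other block]\label{lem:heavy}
Suppose that $s<5/8$. For some $\xi\in\{1/2,1\}$, the block is $2/3$-covered by weights $\xi$ on $\mL^+$, $\omega:=3/2-\xi$ on $\mR$, and $3/2$ on singles, of which at least $1/2$ is on $\mr$.
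\end{lemma}

\begin{proof}
The move $\mr$ needs weight at least $2Y-\omega-\xi g_2$, which is at most $3/2$. The move $\ml$ needs weight at least $2X-\omega\sigma-\xi g_1$, and we must keep this at most $1$. For $\xi=1$ this is automatic. For $\xi=1/2$ it holds whenever $d\ge1$, because then
\[
 2(1-X)\ge\delta(1-\kappa)\ge\frac{\delta^2}2\ge\frac12-s\ge\frac12-\sigma.
\]
We will choose $\xi=1/2$ only when $d>1$. So it suffices that the two requirements sum to at most $3/2$, that is,
\begin{equation}\label{eq:goal}
 \omega\sigma+\xi(g_1+g_2-1)\ge E .
\end{equation}
If $d\le1$, take $\xi=1$, since $E\le\sigma/2$ by \eqref{eq:half}. If $d>1$ and $\beta\le1$, take $\xi=1/2$, since $c\le0$ and so $E\le\sigma$.

Assume from now on that $d>1$ and $\beta>1$. Then $\kappa<1/2$. Put
\[
 \gamma:=\frac13\Bigl(2-\frac dQ\Bigr)=\frac12-\frac s{6Q},
 \qquad
 T:=\min\{\tau_0,\ \gamma(d-1),\ \gamma(1+s)\}.
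\]
Lemma~\ref{lem:estimates}(d), applied at $\bar z:=\min\{z,d,2+s\}$, gives
\[
 g_1+g_2-1+\frac D3\ge\gamma(\bar z-1)+\max\Bigl\{0,\frac{d-z}\beta\Bigr\}\ge T .
\]
For the last inequality when $\bar z=z$, note that the middle expression is affine in $z\in[1,d]$. We will choose $\xi=1$ only when $s\le1/3$. In all cases we then have $\xi/3\le\delta/2\le\delta(1-\kappa)$. By \eqref{eq:E}, the terms containing $D$ are in our favor, and \eqref{eq:goal} follows from
\begin{equation}\label{eq:goal2}
 \omega\sigma+\xi T\ge E_0 .
\end{equation}

If $s<0$, take $\xi=1$. Here $\gamma\ge1/2$ and $E_0\le\kappa\tau_0$. The number $\kappa\tau_0$ is at most each of $\tau_0$, $(d-1)/2$, and $(1+s)/2$. This proves \eqref{eq:goal2}.

Now let $s\ge0$ and $y:=\beta-1>0$, so that $d-1=y+s$. Since $E_0=s+c/2$, it is enough to show either $T\ge c$ (with $\xi=1/2$) or $T\ge(s+c)/2$ (with $\xi=1$). We have
\[
 0<c\le\frac y{d\beta}\le\min\Bigl\{y,\frac14\Bigr\},
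 \qquad
 \tau_0=s+\frac c{2\kappa}\ge s+c,
 \qquad
 \gamma\ge\frac49,
\]
where the last bound uses $Q=2\beta+s\ge3s$. Thus $\tau_0$ and $\gamma(1+s)$ are both at least $c$ and at least $(s+c)/2$. Only $\gamma(y+s)$ remains to be checked.
\begin{itemize}
\item If $s\ge2y$, take $\xi=1/2$. Then $\gamma(y+s)\ge4y/3\ge c$.
\item If $s\ge1/3$, take $\xi=1/2$. Here $1-s^2\le8/9$ and $d\ge4/3$, so
\[
 c\le\frac{2y}{3(1+y)}\le\frac49\Bigl(y+\frac13\Bigr)\le\gamma(y+s).
\]
The middle inequality is equivalent to $y^2-y/6+1/3\ge0$.
\item If $s<\min\{2y,1/3\}$, take $\xi=1$. Then $sd=s(1+s)+sy\le3y$, and
\[
 y-c\ge\frac{y(d\beta-1)}{d\beta}\ge\frac{y(y+s)}{d\beta}\ge\frac{s(y+s)}{3\beta}\ge\frac{s(y+s)}{3Q}.
\]
This rearranges to $2\gamma(y+s)\ge s+c$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:k4}]
\textbf{Lower bound.}
By Lemma~\ref{lem:blocks}, it suffices to obtain two thirds of the value of any block decomposition with at most $K$ targets. If the decomposition is not exceptional, apply Lemmas~\ref{lem:budget}(i) and~\ref{lem:two-point}. Otherwise $K=4$ and the type is $(2,2)$. We couple the two blocks using only the pairs in \eqref{eq:pairs}.

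Suppose that one block has $s\ge5/8$, and cover it by Lemma~\ref{lem:skip}. By Lemma~\ref{lem:two-point} and the proof of Lemma~\ref{lem:budget}(i), the other block is $2/3$-covered by weights $1/2$ on $\mL$, $1/2$ on $\mR$, and $2$ on singles. Pair its $\mL$ with $\circ$. Pair its $\mR$ with $\ml$, which has weight $5/2-2Y\ge1/2$. Pair its singles with what remains.

Suppose instead that both blocks have $s<5/8$. Apply Lemma~\ref{lem:light} to a block with the lighter inner gap, and Lemma~\ref{lem:heavy} to the other. Pair the $\mL^+$ of each block with the $\mr$ of the other. This is possible because $\xi\le1$ and the second block has weight at least $1/2$ on $\mr$. Each block has weight $5/2-\xi$ left. The two moves $\mR$ have total weight $n+3/2-\xi\le5/2-\xi$, so they can be made disjoint. Each of them is then paired with singles, as are the remaining singles.

\medskip\noindent\textbf{Tightness.}
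We recall the example of \citet{Chen}. Take the uniform prior on $[0,1]$ and the indicator utility of $\{1/3,2/3\}$. Splitting off $[1/12,7/12]$ from its complement has value $1$. Disjoint intervals in $[0,1]$ centered at these two points have total length at most $2/3$.
\end{proof}

\section{The three-signal case}

For the uniform prior, the $2/3$ guarantee already holds at $K=3$ \citep{BCC}. This part of their theorem does not extend to log-concave priors.

\begin{theorem}[Price of explainability for $K=3$]\label{thm:k3}
Every $F\in\C_{1/3}$ satisfies $c_3(F)\ge16/25$ and $\OPTpart(4)\ge\frac23\OPT(3)$. There is a prior with concave density such that $c_3(F)<2/3$.
\end{theorem}

\begin{proof}
\textbf{Lower bounds.}
With $\alpha=16/25$, Lemma~\ref{lem:two-point} gives both inequalities required in Lemma~\ref{lem:budget}. Hence $c_3(F)\ge16/25$. The second claim follows from Theorem~\ref{thm:k4}, since $\OPT(3)\le\OPT(4)$.

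\medskip\noindent\textbf{The counterexample.}
On $\Theta=(-60,165)$, take
\[
 f(\theta)=\min\{1,\,1+\theta/60\},
 \qquad u(-20)=93,\quad u(44)=45,\quad u(120)=44,
\]
and $u=0$ elsewhere. We do not normalize $f$, since this does not affect the ratio.

The interval $[-60,0]$ has mass $30$ and mean $-20$. Split $[0,165]$ between the means $44$ and $120$. The mass at $44$ is $165\cdot37.5/76\in(81,88)$, so Lemma~\ref{lem:split} applies. Consequently,
\[
 \OPT(3)>30\cdot93+165\cdot44+81=10131 .
\]

The largest intervals with means $-20$, $44$, and $120$ are $[-60,0]$, $[-60,120]$, and $[75,165]$. Their masses are $30$, $150$, and $90$, and their payoffs are $2790$, $6750$, and $3960$. So a partition earns at most $6750$ unless it uses the mean $44$ together with another of these means. Consider such a partition with at most three cells.

If it uses $-20$, note that the cell with mean $44$ cannot be last. The partition must be $[-60,0]$, $[0,88]$, $[88,165]$, and it earns $2790+88\cdot45=6750$. If it uses $120$, the cell with mean $44$ cannot be first, since it would then end at $120$. The partition must be $[-60,13]$, $[13,75]$, $[75,165]$, and it earns $62\cdot45+3960=6750$. Therefore
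\[
 c_3(F)<\frac{6750}{10131}<\frac{6750}{10125}=\frac23 .\qedhere
\]
\end{proof}

\section{Beyond the exponent one third}

We first show that Theorem~\ref{thm:k4} fails on every larger class $\C_\nu$.

\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
For every $\nu>1/3$, there is $F\in\C_\nu$ such that $c_K(F)<2/3$ for all $K\ge2$.
\end{theorem}

\begin{proof}
Take the unnormalized density $f(\theta)=(\theta^2-1)^{-3/2}$ on $(\coth4y,\coth y)$, where $y>0$. The function $f^{-\nu}$ is convex where $(3\nu-1)\theta^2\ge1$. So $F\in\C_\nu$ when $y$ is small.

Substitute $\theta=\coth x$ with $x\in(y,4y)$, so that the measure becomes $\sinh x\diff x$. The interval $x\in[x_0-w,x_0+w]$ has mass $2\sinh x_0\sinh w$ and mean $\coth x_0$. Put $u(\coth x_0)=1/\sinh x_0$ for $x_0\in\{2y,3y\}$, and $u=0$ elsewhere. A useful interval of half-length $w$ earns $2\sinh w$. In any partition, the half-lengths of the useful intervals sum to at most $y$. Since $\sinh$ is superadditive on $[0,\infty)$, we get $\OPTpart(K)\le2\sinh y$.

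Now let $C:=\sinh(3y/2)/\cosh(y/2)$. The masses $C\sinh2y$ and $C\sinh3y$ at the two targets have the same total mass and moment as the prior. The top interval with mean $\coth2y$ has mass $2\sinh2y\sinh y\ge C\sinh2y$. By Lemma~\ref{lem:split}, $\OPT(K)\ge2C$. Hence
\[
 c_K(F)\le\frac{\sinh y\cosh(y/2)}{\sinh(3y/2)}
 =\frac12+\frac{\sinh(y/2)}{2\sinh(3y/2)}<\frac23 .\qedhere
\]
\end{proof}

We next determine when a class admits any improvement on $1/2$. Define the \emph{balance} of a class $\C$ by
\[
 \zeta(\C):=\inf_{F\in\C}\min\bigl\{F(\theta\le\mu),\,F(\theta\ge\mu)\bigr\}\in[0,1/2],
\]
where $\mu$ is the mean of $F$.

\begin{theorem}[When the price exceeds one half]\label{thm:balance}
Let $\C$ be a nonempty class of priors that is closed under conditioning on intervals, and let $K\ge3$. Then $c_K(\C)>1/2$ if and only if $\zeta(\C)>0$. Moreover,
\[
 c_K(\C)\ge\frac12+\frac{\zeta(\C)^3}{96}.
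\]
\end{theorem}

\begin{proof}
\textbf{Positive balance.}
Let $\zeta=\zeta(\C)>0$ and $\varepsilon=\zeta^3/8\le\zeta/32$. Every interval has at least a $\zeta$ fraction of its mass on each side of its mean. We claim that every two-point block satisfies
\begin{equation}\label{eq:balance}
 \max\{1-X,\ 1-Y,\ \sigma\}\ge\varepsilon .
\end{equation}
Suppose not, and normalize $a=0$ and $b=1$. The overlap $O=[t_b,t_a]$ has mass $(A-p_a)+(B-p_b)$ and moment $B-p_b$. Thus
\[
 F(O)<\varepsilon(A+B),\qquad \int_O(1-\theta)\diff F=A-p_a<\varepsilon A .
\]
The interval $[0,t_a]$ has mass at least $\zeta A$, and its part outside $O$ has mass at most $\sigma A$. So $F(O)\ge(\zeta-\varepsilon)A$. It follows that $(\zeta-2\varepsilon)A<\varepsilon B$, and hence $A<\zeta B$. Since $F([t_b,1])\ge\zeta B>A\ge F(O)$, we must have $t_a<1$.

The mean of $O$ is at least $1-\varepsilon/(\zeta-\varepsilon)\ge1-\zeta/2$, while $[\theta_-,t_a]$ has mean zero. So some interval $J\supseteq O$ ending at $t_a$ has mean $1-\zeta/2$. We bound the mass of $J$ below its mean in three parts, using $1-\theta\ge0$ on $J$. The part below zero has mass at most $\int_J(1-\theta)\diff F=\zeta F(J)/2$. The part between $0$ and $t_b$, if any, has mass at most $\varepsilon A$. The part in $O$ has mass at most $2\varepsilon A/\zeta$, by Markov's inequality. Dividing by $F(J)\ge(\zeta-\varepsilon)A$ gives
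\[
 \zeta\le\frac\zeta2+\frac{\varepsilon(1+2/\zeta)}{\zeta-\varepsilon}
 \le\frac\zeta2+\frac{10}{31}\zeta<\zeta,
\]
a contradiction. This proves \eqref{eq:balance}. By reflection, it also holds with $\tau$ in place of $\sigma$.

Set $\alpha=1/2+\varepsilon/12$. Either $X+Y\le2-\varepsilon$ or $\min\{\sigma,\tau\}\ge\varepsilon$. In both cases $\alpha(X+Y)\le1+\min\{\sigma,\tau\}/6$. Lemmas~\ref{lem:blocks} and~\ref{lem:budget} give $c_K(\C)\ge\alpha$.

\medskip\noindent\textbf{Zero balance.}
Up to reflection, $\C$ contains priors with $F(\theta>\mu)=y^3$ for arbitrarily small $y>0$. Normalize such a prior so that $\mu=0$ and $\int_{\theta>0}\theta\diff F=1$. Let $I$ be the top interval of mass $y$. Its negative part consists of the negative states closest to zero, so that part has moment at least $-y$. The moment $M$ of $I$ therefore lies in $[1-y,1]$.

Condition on $I$, leaving the masses unnormalized. Take $a=0$ and $b=M/y^2$, so that $p_a=y-y^2$ and $p_b=y^2$. The highest part of mass $y^2$ contains all positive states, and thus has moment at least $M$. Hence Lemma~\ref{lem:split} applies. With $u(a)=1/p_a$, $u(b)=1/p_b$, and $u=0$ elsewhere, we obtain $\OPT(K)\ge2$.

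An interval with mean $a$ has mass at most $y$. An interval with mean $b$ has moment at most $1$, and so mass at most $y^2/M$. If a partition contains both, the second consists of positive states and has mass at most $y^3$. In every case $\OPTpart(K)\le1/(1-y)+y$. Letting $y\to0$ gives $c_K(\C)\le1/2$, and the reverse inequality holds for every prior.
\end{proof}

\section{Putting it all together}

\begin{theorem}\label{thm:main}
The price of explainability has the following properties.
\begin{enumerate}
\item[(i)] $c_2(F)=1/2$ for every prior $F$.
\item[(ii)] $16/25\le c_3(\C_{1/3})\le c_3(\LC)<2/3$.
\item[(iii)] $c_K(\LC)=c_K(\C_\nu)=2/3$ for every $K\ge4$ and $0<\nu\le1/3$.
\item[(iv)] For every $K\ge3$, we have $1/2<c_K(\C_\nu)<2/3$ if $1/3<\nu<1/2$, and $c_K(\C_\nu)=1/2$ if $\nu\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i), (ii), and (iii) follow from Theorems~\ref{thm:k2}, \ref{thm:k3}, and~\ref{thm:k4}, respectively. By Theorems~\ref{thm:sharp} and~\ref{thm:balance}, part (iv) reduces to showing that $\zeta(\C_\nu)>0$ exactly when $\nu<1/2$. This is a known fact, and we recall the argument.

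\citet{Borell} shows that if $f^{-\nu}$ is convex with $0<\nu<1$, then $H^{-k}$ is convex on $\Theta$, where $H$ is the distribution function and $k=\nu/(1-\nu)$. If $\nu<1/2$, then $k<1$. Since $H(\theta)$ is uniform on $[0,1]$, Jensen's inequality gives $H(\mu)^{-k}\le1/(1-k)$. By reflection, $\zeta(\C_\nu)\ge(1-k)^{1/k}>0$.

If $\nu\ge1/2$, the class contains the priors with density proportional to $\theta^{-2}$ on $(1,N)$. Their means are at least $\log N$, so the mass above the mean tends to zero as $N\to\infty$.
\end{proof}

\section{Conclusions and future work}

With at least four signals, interval partitions guarantee two thirds of the optimum under every log-concave prior, and more generally whenever $f^{-1/3}$ is convex. The constant, the exponent, and the number four are all optimal. For classes closed under conditioning, balance around the mean is exactly what is needed to beat one half.

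Two numerical questions remain open. We have not determined $c_3(\LC)$, which our bounds place between $0.64$ and $0.6663$. We have also not determined $c_K(\C_\nu)$ for $1/3<\nu<1/2$, beyond showing that it lies strictly between $1/2$ and $2/3$. It would be interesting to know, in addition, whether log-concavity improves the guarantee that \citet{Chen} obtain for convex partitions in higher dimensions.

\end{document}
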